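\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\md}{\mathsf{m}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cubic NLS with a trapping potential: a short proof]{A short proof of modified scattering near small solitons of the $1d$ cubic NLS with a trapping potential}
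\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G.~Chen: every small localized solution of the $1d$ cubic nonlinear Schr\"odinger equation with a generic trapping potential is the sum of a solitary wave and a radiation term which undergoes modified scattering. We test the radiation against generalized eigenfunctions of the linearized equation, obtained from a Neumann series. This cancels the linear terms created by the soliton. What remains is essentially the argument of Hayashi and Naumkin for the equation without potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small solutions of
\begin{equation}\label{NLS}
i\partial_tu+Hu=\lambda|u|^2u,\qquad H=-\partial_{xx}+V,\qquad \lambda=\pm1,\qquad u(0)=u_0,
\end{equation}
on the line, when $H$ has one negative eigenvalue and no resonance at zero. Chen \cite{Ch} described their behavior for large times. Our goal is to prove his theorem by a much shorter argument. We quote only the classical scattering theory of $H$ and the Cauchy theory in $H^1$, and we use no estimate from \cite{Ch} or from the nonlinear theory on which it builds.

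\subsection{Background and previous results}

\subsubsection{Long-time asymptotics}
For $V=0$, small localized solutions decay like $t^{-1/2}$ and acquire a logarithmic phase. Proofs which avoid integrability were given by Hayashi-Naumkin \cite{HN}, Lindblad-Soffer \cite{LS}, Kato-Pusateri \cite{KP} and Ifrim-Tataru \cite{IT}. Potentials without bound states were treated by Naumkin \cite{N}, Delort \cite{Del}, Germain-Pusateri-Rousset \cite{GPR} and Chen-Pusateri \cite{CP}. Stewart \cite{St} then showed that multilinear analysis in the distorted Fourier space can be avoided. He compares the Galilean vector field with its distorted analogue, up to errors controlled by local decay; see also Krieger-Schlag-Widmayer \cite{KSW}. We use this idea for the cubic term.

\subsubsection{Stability of solitons}
The asymptotic stability of solitons bifurcating from an eigenvalue of $H$ goes back to Soffer-Weinstein \cite{SW}; see also Tsai-Yau \cite{TY}, Gustafson-Nakanishi-Tsai \cite{GNT} and, on the line with higher powers, Mizumachi \cite{Mi}. For the cubic equation, Chen's is the only proof of sharp decay and modified scattering that we know.

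For solitons of translation invariant equations, Buslaev-Perelman \cite{BP} and Krieger-Schlag \cite{KS} developed the spectral theory of the linearized matrix operator. Collot-Germain \cite{CG} used its distorted Fourier transform, with parameters frozen at their final values, to reach cubic nonlinearities. Our modified profile is a perturbative version of that transform.

\subsection{Main result}

\subsubsection*{Assumptions on potentials}
We assume that $V$ is real and continuous, with $|V(x)|\lesssim\jx^{-5}$. We assume that $H$ has exactly one negative eigenvalue $-\rho^2$, with real normalized eigenfunction $\phi$, and that $V$ is generic, see \S\ref{ssec:Jost}. This includes the smooth, exponentially decaying potentials of \cite{Ch}. We write $P_c$ for the orthogonal projection onto $\phi^\perp$, and
\[
(h_1,h_2)=\int\overline{h_1}\,h_2\,dx,\qquad \langle h_1,h_2\rangle=\operatorname{Re}\,(h_1,h_2).
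\]

\subsubsection{Solitary waves}
For small $z\in\C$ there are nonlinear bound states $Q[z]=z\phi+O(|z|^3)$, with real $E[z]=-\rho^2+O(|z|^2)$, such that
\begin{equation}\label{bound}
HQ-\lambda|Q|^2Q=EQ,\qquad Q[e^{i\gamma}z]=e^{i\gamma}Q[z],\qquad E[z]=E[|z|];
\end{equation}
see Lemma \ref{lem:Q}. We denote by $\rD Q[z]$ the real differential of $Q$, and set $\rD_jQ=\rD Q\,e_j$ with $e_1=1$, $e_2=i$.

\subsubsection{Main theorem}
The distorted Fourier transform $h\mapsto\tilde h$ is recalled in \S\ref{ssec:dFT}.

\begin{thm}[Chen \cite{Ch}]\label{thm:main}
Let $0<\alpha<\frac1{12}$. There is $\epsilon_0>0$ such that, if
\[
\|u_0\|_{H^1}+\|xu_0\|_{L^2}\le\epsilon\le\epsilon_0,
\]
then the solution of \eqref{NLS} is global and has a unique decomposition, with $z(t)$ small,
\begin{equation}\label{decomp}
u(t)=Q[z(t)]+\eta(t),\qquad \langle i\eta(t),\rD_jQ[z(t)]\rangle=0,\quad j=1,2.
\end{equation}
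Let $f(t)=e^{-itH}\eta(t)$, so that $\tilde f(t,k)=e^{-itk^2}\tilde\eta(t,k)$. Then the following hold.

\smallskip
\noindent{\rm(a)} For all $t\in\R$,
\[
\|\eta(t)\|_{L^\infty}\lesssim\epsilon\jt^{-1/2},\qquad
\|\tilde f(t)\|_{L^\infty}+\jt^{-\alpha}\|\partial_k\tilde f(t)\|_{L^2}\lesssim\epsilon .
\]
{\rm(b)} There is $W_{+\infty}\in L^\infty$ such that, for $t\ge1$ and all $k$,
\[
\Big|\tilde f(t,k)\exp\Big(\frac{i\lambda}2\int_0^t|\tilde f(s,k)|^2\frac{ds}{1+s}\Big)-W_{+\infty}(k)\Big|\lesssim\epsilon t^{-1/4+\alpha}.
\]
{\rm(c)} There is a real $\Psi\in L^\infty$ such that, for $t\ge1$ and all $x$, with $k=-x/2t$,
\begin{align*}
\eta(t,x)&=\frac{e^{-ix^2/4t}}{\sqrt{-2it}}\,\tilde f(t,k)+O(\epsilon t^{-3/4+\alpha})\\
&=\frac{e^{-ix^2/4t}}{\sqrt{-2it}}\exp\Big(-\frac{i\lambda}2|W_{+\infty}(k)|^2\log t-i\Psi(k)\Big)W_{+\infty}(k)+O(\epsilon t^{-3/4+\alpha}).
\end{align*}
{\rm(d)} The parameter $z$ is $C^1$, with $\|z\|_{L^\infty}\lesssim\|u_0\|_{H^1}$ and $|\dot z-iE[z]z|\lesssim\epsilon^3\jt^{-2+2\alpha}$. There is $z(\infty)\in\C$ such that, for $t\ge0$,
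\[
\Big|z(t)\exp\Big(-i\int_0^tE[z(s)]\,ds\Big)-z(\infty)\Big|\lesssim\epsilon^3\jt^{-1+2\alpha}.
\]
In particular $\big||z(t)|-|z(\infty)|\big|$ obeys the same bound. If $z(\infty)\ne0$, then $\arg z(t)-\int_0^tE[z(s)]\,ds$ converges to $\arg z(\infty)$ modulo $2\pi$.
\end{thm}

\begin{rem}
Since $\frac14-\alpha>\alpha$, the errors in (b) and (c) are smaller than those stated in \cite{Ch}. Our formulas also correct the printed ones in three small ways. The Gaussian in (c) and the phase in (d) appear there with the opposite signs; the signs above are forced by the free flow and by the exact solutions $e^{iEt}Q$. The factor $e^{-i\Psi}$ is not displayed there; it disappears from (c) if $W_{+\infty}$ is replaced by $e^{-i\Psi}W_{+\infty}$ in that formula.
\end{rem}

\subsection{Sketch of the ideas}

\subsubsection{First order perturbations}
The equation for $\eta$ contains the terms $2|Q|^2\eta+Q^2\bar\eta$. They decay only like $t^{-1+\alpha}$, and differentiating the profile in $k$ costs a factor $t$. In \cite{Ch} they are treated as sources. This requires a Fourier transform in time, auxiliary smoothing norms, two integrations by parts in time and a further splitting of $P_c\eta$.

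We change the profile instead, and use
\[
g(t,k)=e^{-itk^2}\big[(\Phi_1(\cdot,k),\eta)-(\Phi_2(\cdot,k),e^{2i\omega}\bar\eta)\big].
\]
Here $\omega$ is the phase of the soliton, and $(\Phi_1,\Phi_2)$ solves a stationary system chosen so that $g$ is constant for the frozen linearized equation. Since the soliton is small, a Neumann series solves this system, and $g$ is a small perturbation of $\tilde f$. We therefore never invert the new transform, and need no spectral resolution or dispersive estimate for the linearized operator.

\subsubsection{The cubic term}
Both $\Phi_1$ and the distorted plane waves of $H$ have the form
\[
\frac{e^{ikx}}{\sqrt{2\pi}}+\int e^{i|k||x-y|}a(y,k)\,dy
\]
with $a$ localized in $y$. For fixed $y$, the associated transform is a sum of flat Fourier transforms over two half-lines. All the mapping properties we need then follow from Plancherel's theorem and one integration by parts (Lemma \ref{lem:lin}). They allow us to estimate $|\eta|^2\eta$ in the physical space, as in \cite{HN}. No pseudo-differential operators, wave operators or nonlinear spectral distributions appear.

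\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the linear estimates and Section \ref{sec:mod} the modulation equation. In Section \ref{sec:red} we construct $g$. The weighted and pointwise bounds are proved in Sections \ref{sec:weight} and \ref{sec:point}. Standard facts on bound states and on the Cauchy problem are recalled in the appendices.

\subsection*{Notations}
We write $\jx=(1+x^2)^{1/2}$, $s_+=\max(s,0)$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\sqrt{-2it}=e^{-i\pi/4}\sqrt{2t}$. The flat Fourier transform is $\hat h(k)=(2\pi)^{-1/2}\int e^{-ikx}h\,dx$. Implicit constants depend only on $V$ and $\alpha$. We use the spaces
\[
H^{1,1}=\{h\in H^1:xh\in L^2\}\subset L^1,\qquad Y=\jx^{-6}H^2,\qquad \cH=H^1(\R\setminus\{0\}),
\]
the last one for functions of $k$. If $U$ and $\partial_kU$ are continuous on $\R\times(\R\setminus\{0\})$, we put
\[
|U|_n=\sup_{x\in\R,\;k\ne0}\jx^n\big(|U(x,k)|+|\partial_kU(x,k)|\big).
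\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Jost functions}\label{ssec:Jost}
We recall the following from Deift-Trubowitz \cite[\S2]{DT}. For $\operatorname{Im}\kappa\ge0$ there are solutions $\psi_\pm=e^{\pm i\kappa x}m_\pm(x,\kappa)$ of $H\psi=\kappa^2\psi$ with $m_\pm\to1$ as $x\to\pm\infty$. Since $\jx^2V\in L^1$, the functions $m_\pm$ and $\partial_\kappa m_\pm$ are continuous, and uniformly in $\kappa$
\begin{equation}\label{jost}
|m_\pm|\lesssim\jx,\qquad|\partial_\kappa m_\pm|\lesssim\jx^2 .
\end{equation}
Their Wronskian is
\[
\Delta(\kappa)=\psi_+\partial_x\psi_--\psi_-\partial_x\psi_+=-2i\kappa+\int Vm_+\,dx .
\]
It vanishes at $\kappa\ne0$ exactly when $\kappa^2$ is a negative eigenvalue, and $V$ is called \emph{generic} if $\Delta(0)\ne0$. For $\kappa>0$ and $T=-2i\kappa/\Delta$, there are reflection coefficients $R_\pm$ such that
\begin{equation}\label{scat}
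T\psi_\pm=\overline{\psi_\mp}+R_\mp\psi_\mp,\qquad |T|^2+|R_\pm|^2=1 .
\end{equation}
In particular $\psi_\pm(\cdot,\kappa)$ is bounded for each $\kappa>0$.

Under our assumptions the only zero of $\Delta$ is $i\rho$. Hence $|\Delta|\simeq\langle\kappa\rangle$ and $|\Delta'|\lesssim1$ on the set $\Gamma=[0,\infty)\cup i[\frac54\rho,\infty)$. By \eqref{jost}, the Green function of $H-\kappa^2$,
\[
G_\kappa(x,y)=\Delta(\kappa)^{-1}\,\psi_+(\max(x,y),\kappa)\,\psi_-(\min(x,y),\kappa),
\]
satisfies
\begin{equation}\label{green}
|G_\kappa|+|\partial_\kappa G_\kappa|\lesssim\langle\kappa\rangle^{-1}e^{-|x-y|\operatorname{Im}\kappa}\jx^2\jy^2,\qquad\kappa\in\Gamma .
\end{equation}

\subsection{Distorted Fourier transform}\label{ssec:dFT}
For $k\neq0$ set
\[
\K(x,k)=(2\pi)^{-1/2}\,T(|k|)\,\psi_{\sgn k}(x,|k|),\qquad\tilde h(k)=(\K(\cdot,k),h).
\]
The map $h\mapsto\tilde h$ extends to $L^2$, annihilates $\phi$, is unitary from $P_cL^2$ onto $L^2$ and turns $H$ into multiplication by $k^2$. Moreover $P_ch=\int\K(\cdot,k)\tilde h(k)\,dk$. See \cite{Wed,Yaf}. By \eqref{jost} and the bounds on $\Delta$,
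\begin{equation}\label{phi0}
\K=\frac{|k|}{\jk}\varphi_0,\qquad|\varphi_0|_{-2}\lesssim1 .
\end{equation}

We will work with the class of kernels
\[
\K_a(x,k)=\frac{e^{ikx}}{\sqrt{2\pi}}+S_a(x,k),\qquad S_a(x,k)=\int e^{i|k||x-y|}a(y,k)\,dy,\qquad[a]:=|\jk a|_3<\infty .
\]
Directly from the definition,
\begin{equation}\label{Sa}
\jk|S_a|\lesssim[a],\qquad|\partial_kS_a|\lesssim[a]\jx .
\end{equation}
Given $k\ne0$, we call a function $h(x)$ \emph{radiating} if $e^{-i|k||x|}h(x)$ has finite limits as $x\to\pm\infty$.

\begin{lem}\label{lem:LS}
Fix $k\ne0$. Suppose that $\Phi''+k^2\Phi=U\in L^1$ and that $\Phi-(2\pi)^{-1/2}e^{ikx}$ is radiating. Then $\Phi=\K_a(\cdot,k)$ with $a(\cdot,k)=U/(2i|k|)$.
\end{lem}

\begin{proof}
The difference $\Phi-\K_a$ is radiating and solves $h''+k^2h=0$. So it is a combination of $e^{\pm i|k|x}$, and the two limits force both coefficients to vanish.
\end{proof}

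By \eqref{scat}, the lemma applies to $\K$, with $U=V\K$. Thus, by \eqref{phi0},
\begin{equation}\label{a0}
\K=\K_{a_0},\qquad a_0=\frac{V\varphi_0}{2i\jk},\qquad[a_0]\lesssim1 .
\end{equation}
So $\K$ is bounded, and it tends to $0$ as $k\to0$. For $h\in L^1$ it follows that $\tilde h$ is continuous on $\R$, with $\tilde h(0)=0$.

\subsection{Linear estimates}
Let $J_t=x-2it\partial_x$. For $h\in H^{1,1}$ define
\[
\|h\|_{X_t}=\|h\|_2+\|J_th\|_2+|t|\,|h(0)| .
\]
For $t\neq0$ the function $w=e^{ix^2/4t}h$ satisfies $2|t||w'|=|J_th|$. Apply Cauchy-Schwarz to $w(x)-w(0)$, and note that $2|t||h'|\le|J_th|+|xh|$. This gives the local bound
\begin{equation}\label{local}
|t|\,\|\jx^{-1/2}h\|_\infty+|t|\,\|\jx^{-2}h\|_{H^1}\lesssim\|h\|_{X_t}.
\end{equation}
The identity $J_t(|h|^2h)=2|h|^2J_th-h^2\overline{J_th}$ gives
\begin{equation}\label{cubic}
\big\||h|^2h\big\|_{X_t}\le3\|h\|_\infty^2\|h\|_{X_t}.
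\end{equation}
Finally, put
\[
\cT^a_th(k)=e^{-itk^2}(\K_a(\cdot,k),h),\qquad\Lambda_th(k)=\sqrt{-2it}\,e^{itk^2}h(-2tk).
\]

\begin{lem}\label{lem:lin}
Let $h\in H^{1,1}$ and $[a]\lesssim1$. Then
\begin{align}
\|\cT^a_th\|_\cH&\lesssim\|h\|_{X_t},\qquad\|\cT_t^ah-\cT_t^{a_0}h\|_\cH\lesssim[a-a_0]\,\|h\|_{X_t},&&t\in\R,\label{lin1}\\
\|\cT^a_th-\Lambda_th\|_\infty&\lesssim t^{-1/4}\|h\|_{X_t},&&t\ge1,\label{lin2}\\
\|P_ch\|_{X_t}&\lesssim\|\cT_t^{a_0}h\|_\cH,&&t\ge1.\label{lin3}
\end{align}
\end{lem}

\begin{proof}
Write $\cT^a_th=e^{-itk^2}\hat h+\cS^ah$, where
\[
\cS^ah(k)=\int\overline{a(y,k)}\,I_y[h](|k|)\,dy,\qquad I_y[h](\kappa)=e^{-it\kappa^2}\int e^{-i\kappa|x-y|}h(x)\,dx .
\]
Splitting the last integral at $x=y$ and using Plancherel's theorem, we get $\|I_y[h]\|_{L^2(0,\infty)}\lesssim\|h\|_2$ uniformly in $y$. Let $\sigma=\sgn(x-y)$.

\smallskip
\emph{Proof of \eqref{lin1}.} For the flat part, $i\partial_k(e^{-itk^2}\hat h)=e^{-itk^2}\widehat{J_th}$. For the other part, use $\kappa e^{-i\kappa|x-y|}=i\sigma\partial_xe^{-i\kappa|x-y|}$ and integrate by parts in $x$:
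\[
i\partial_\kappa I_y[h]=I_y[\sigma(J_t-y)h]-4it\,e^{-it\kappa^2}h(y).
\]
We have $|a|+|\partial_ka|\lesssim[a]\jy^{-3}\jk^{-1}$ and $\jk^{-1}\in L^2$. Minkowski's inequality and \eqref{local} give
\[
\|\cS^ah\|_\cH\lesssim[a]\int\jy^{-3}\big(\jy\|h\|_2+\|J_th\|_2+|t||h(y)|\big)\,dy\lesssim[a]\,\|h\|_{X_t}.
\]
Since $\cT^a_t-\cT^{a_0}_t=\cS^{a-a_0}$, both bounds follow.

\smallskip
\emph{Proof of \eqref{lin2}.} Let $w=e^{ix^2/4t}h$ and $\Theta(s)=\int_s^\infty e^{-ir^2/4t}\,dr$. This Fresnel integral satisfies
\[
|\Theta(s)|\lesssim t^{1/2}\langle s_+/\sqrt t\rangle^{-1},\qquad2\Theta(0)=\sqrt{2\pi}\sqrt{-2it}.
\]
For $y,c\in\R$, an integration by parts and Cauchy-Schwarz yield
\begin{equation}\label{fresnel}
\Big|\int_y^\infty e^{-i(x-c)^2/4t}w\,dx-\Theta(y-c)w(y)\Big|
\le\|\Theta\|_{L^2(y-c,\infty)}\|w'\|_2\lesssim t^{-1/4}\langle(c-y)_+\rangle^{1/2}\|J_th\|_2 .
\end{equation}
A symmetric bound holds on $(-\infty,y)$, by the reflection $x\mapsto-x$. Now
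\[
e^{-itk^2}\hat h(k)=(2\pi)^{-1/2}\int e^{-i(x+2tk)^2/4t}w\,dx .
\]
Taking $y=c=-2tk$ in both bounds shows that this equals $\Lambda_th(k)+O(t^{-1/4}\|J_th\|_2)$.

The part of $I_y[h](\kappa)$ with $x>y$ is $e^{i\kappa y}$ times the integral in \eqref{fresnel} with $c=-2t\kappa$. Here $c<0$, so $(c-y)_+\le|y|$. By \eqref{local} this part is
\[
O\big(t^{1/2}|h(y)|+t^{-1/4}\jy^{1/2}\|J_th\|_2\big)=O\big(t^{-1/4}\jy^{1/2}\|h\|_{X_t}\big).
\]
The part with $x<y$ is symmetric. Integrating in $y$ gives $\|\cS^ah\|_\infty\lesssim t^{-1/4}\|h\|_{X_t}$.

\smallskip
\emph{Proof of \eqref{lin3}.} The function $\cT_t^{a_0}h=e^{-itk^2}\tilde h$ lies in $\cH$ and vanishes at $0$. It is therefore a limit in $\cH$ of functions $F\in C_c^\infty(\R\setminus\{0\})$. It suffices to show that $p=\int\K(\cdot,k)e^{itk^2}F(k)\,dk$ satisfies $\|p\|_{X_t}\lesssim\|F\|_\cH$. First, $\|p\|_2=\|F\|_2$. Second, by \eqref{phi0} and Cauchy-Schwarz,
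\[
2t|p(0)|=\Big|\int e^{itk^2}\partial_k\Big(\frac{\K(0,k)}kF(k)\Big)dk\Big|\lesssim\|F\|_\cH .
\]
Third, we use \eqref{a0} and the identities
\[
J_te^{ikx+itk^2}=-i\partial_ke^{ikx+itk^2},\qquad
J_te^{i|k||x-y|+itk^2}=\big(y-i\sigma\sgn(k)\partial_k\big)e^{i|k||x-y|+itk^2}.
\]
Integrate by parts in $k$. For fixed $y$, apply Plancherel's theorem separately for each sign of $k$ and of $x-y$. We obtain
\[
\|J_tp\|_2\lesssim\|F'\|_2+\int\jy\,\|a_0(y,\cdot)F\|_\cH\,dy\lesssim\|F\|_\cH .\qedhere
\]
\end{proof}

Localized sources will be handled by the next bound. It is the usual $TT^*$ proof of a dual Strichartz estimate; such estimates serve the same purpose in \cite{St,Po}.

\begin{lem}\label{lem:time}
If $|b(x,k)|\le\jx^{-1}$, then uniformly over bounded intervals $I$,
\[
\Big\|\int_I\int e^{-isk^2}b(x,k)\,\ell(s,x)\,dx\,ds\Big\|_{L^2_k}\lesssim\|\ell\|_{L^{4/3}_s(I;L^2_x)} .
\]
\end{lem}

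\begin{proof}
For a function $v(s)$ on $I$ and $\delta>0$, a Gaussian integral and the Hardy-Littlewood-Sobolev inequality give
\[
\int e^{-\delta k^2}\Big|\int_Ie^{-isk^2}v(s)\,ds\Big|^2dk\le\sqrt\pi\iint\frac{|v(s)||v(s')|}{|s-s'|^{1/2}}\,ds\,ds'\lesssim\|v\|_{4/3}^2 .
\]
Let $\delta\to0$ and take $v=\ell(\cdot,x)$. The norm in the lemma is then at most a constant times
\[
\int\jx^{-1}\|\ell(\cdot,x)\|_{L^{4/3}_s}\,dx\lesssim\|\ell\|_{L^2_xL^{4/3}_s}\le\|\ell\|_{L^{4/3}_sL^2_x}.\qedhere
\]
\end{proof}

\section{Analysis of modulation parameters}\label{sec:mod}

The computations of this section are standard; compare \cite{GNT}. The map
\[
(z,u)\mapsto\big(\langle i(u-Q[z]),\rD_jQ[z]\rangle\big)_{j=1,2}
\]
is smooth near the origin of $\C\times H^{-1}$ and vanishes there. Its $z$-differential at the origin is the isomorphism $v\mapsto(\operatorname{Im}v,-\operatorname{Re}v)$. By the implicit function theorem, each small $u$ has a unique small $z$ satisfying \eqref{decomp}. This $z$ is a smooth function of $u\in H^{-1}$, and $|z|\lesssim\|u\|_{H^{-1}}$. By Appendix \ref{app:WP}, we conclude that $z\in C^1(\R)$, that $\eta\in C(\R;H^{1,1})\cap C^1(\R;H^{-1})$, and that
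\begin{equation}\label{energy}
\sup_{t\in\R}\big(|z|+\|\eta\|_{H^1}\big)\lesssim\|u_0\|_{H^1}\le\epsilon,\qquad\sup_{|t|\le1}\|\eta(t)\|_{X_t}\lesssim\epsilon .
\end{equation}

Differentiating the gauge relation in \eqref{bound} gives $\rD Q[z](iz)=iQ[z]$. Hence, with $Q=Q[z(t)]$, $E=E[z(t)]$ and $\md=\dot z-iEz$,
\begin{equation}\label{eta}
\begin{gathered}
i\partial_t\eta+H\eta=\lambda\big(2|Q|^2\eta+Q^2\bar\eta\big)+N-i\rD Q\,\md,\\
N=\lambda\big(\bar Q\eta^2+2Q|\eta|^2+|\eta|^2\eta\big).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:mod}
For all $t$,
\[
|(\phi,\eta)|\lesssim\epsilon^2\|\jx^{-1/2}\eta\|_\infty,\qquad|\md|\lesssim\epsilon\|\jx^{-1/2}\eta\|_\infty^2 .
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{decomp} and $\|\rD_jQ-e_j\phi\|_Y\lesssim\epsilon^2$.

For the second, let $\mathrm Hh=Hh-\lambda(2|Q|^2h+Q^2\bar h)$, which is symmetric for $\langle\cdot,\cdot\rangle$. Differentiating \eqref{bound} and the identity $\rD Q(iz)=iQ$ in the direction $e_j$, we find
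\[
\mathrm H\,\rD_jQ=E\,\rD_jQ+(\rD_jE)Q,\qquad i\rD_jQ=\rD^2Q(e_j,iz)+\rD Q(ie_j).
\]
By \eqref{decomp}, $\langle i\eta,\rD Q\,v\rangle=0$ for all $v\in\C$. In particular $\langle\eta,Q\rangle=\langle i\eta,\rD Q(iz)\rangle=0$. Therefore
\[
\langle\mathrm H\eta,\rD_jQ\rangle=E\langle i\eta,i\rD_jQ\rangle=\langle i\eta,\rD^2Q(e_j,iEz)\rangle .
\]
Now differentiate the orthogonality conditions in time and use \eqref{eta}:
\[
\langle i\rD Q\,\md,\rD_jQ\rangle-\langle i\eta,\rD^2Q(e_j,\md)\rangle=\langle N,\rD_jQ\rangle,\qquad j=1,2 .
\]
The left side is $(-\operatorname{Im}\md,\operatorname{Re}\md)+O(\epsilon|\md|)$, and $|N|\lesssim\epsilon|\eta|^2$ by \eqref{energy}. The bound follows.
\end{proof}

\section{Reduction and the basic set-up}\label{sec:red}

Let $\epsilon_1=\epsilon^{2/3}$ and $t_*>1$. Until the end of Proposition \ref{prop:point} we assume that
\begin{equation}\label{boot}
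t^{-\alpha}\|\eta(t)\|_{X_t}+t^{1/2}\|\eta(t)\|_\infty\le\epsilon_1,\qquad1\le t\le t_*,
\end{equation}
and we consider only times in $[1,t_*]$. No constant will depend on $t_*$.

\subsection{Freezing the soliton}
Put
\[
\theta(t)=\int_0^tE[z(s)]\,ds,\qquad\zeta=e^{-i\theta}z,\qquad\text{so that}\quad\dot\zeta=e^{-i\theta}\md .
\]
Write $\zeta(t_*)=e^{i\gamma}|z(t_*)|$, with any $\gamma$ if $z(t_*)=0$. Define
\[
q=Q[|z(t_*)|],\qquad A=\lambda q^2,\qquad E_*=E[z(t_*)],\qquad\omega=\theta+\gamma,\qquad\eta^\dagger=e^{2i\omega}\bar\eta .
\]
The function $A$ is real and independent of time, and $|A|\lesssim\epsilon^2\jx^{-12}$. Since $\dot\omega=E$, equation \eqref{eta} and its conjugate become
\begin{equation}\label{system}
\begin{aligned}
i\partial_t\eta&=-H\eta+A(2\eta+\eta^\dagger)+\lambda|\eta|^2\eta+L_1,\\
-i\partial_t\eta^\dagger&=-(H-2E_*)\eta^\dagger+A(\eta+2\eta^\dagger)+L_2,
\end{aligned}
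\end{equation}
where
\begin{align*}
L_1&=\lambda\big(\bar Q\eta^2+2Q|\eta|^2\big)-i\rD Q\,\md+2\lambda\big(|Q|^2-q^2\big)\eta+\lambda\big(Q^2-e^{2i\omega}q^2\big)\bar\eta,\\
L_2&=e^{2i\omega}\big(\lambda|\eta|^2\bar\eta+\overline{L_1}\big)+2(E-E_*)\eta^\dagger .
\end{align*}

\begin{lem}\label{lem:L}
We have $\|\jx^2L_1\|_{H^1}+\|\jx^{-2}L_2\|_2\lesssim\epsilon^2t^{-2+3\alpha}$.
\end{lem}

\begin{proof}
By \eqref{local}, \eqref{boot} and Lemma \ref{lem:mod},
\[
\|\jx^{-1/2}\eta\|_\infty+\|\jx^{-2}\eta\|_{H^1}\lesssim\epsilon_1t^{-1+\alpha},\qquad|\md|\lesssim\epsilon^2t^{-2+2\alpha}.
\]
Since $Q-e^{i\omega}q=e^{i\theta}\big(Q[\zeta(t)]-Q[\zeta(t_*)]\big)$ and $E=E[\zeta(t)]$, it follows that
\[
\|Q-e^{i\omega}q\|_Y+|E-E_*|\lesssim|\zeta(t)-\zeta(t_*)|\lesssim\epsilon^2t^{-1+2\alpha}.
\]
The bound on $L_1$ follows, because $H^1$ is an algebra and $\|Q\|_Y+\|q\|_Y\lesssim\epsilon$. For $L_2$, use in addition $\|\jx^{-2}|\eta|^3\|_2\le\|\eta\|_2\|\jx^{-1/2}\eta\|_\infty^2$.
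\end{proof}

\subsection{Generalized eigenfunctions}

\begin{prop}\label{prop:Phi}
For small $\epsilon$ there are functions $\Phi_1(x,k)$, $\Phi_2(x,k)$, of class $C^2$ in $x$, such that for $k\ne0$
\begin{equation}\label{Phi}
(H-k^2)\Phi_1=A(2\Phi_1+\Phi_2),\qquad(H+k^2-2E_*)\Phi_2=A(\Phi_1+2\Phi_2).
\end{equation}
Moreover $\Phi_1=\K_a$ for some $a$, and
\begin{equation}\label{Phibound}
[a-a_0]+|\jk^2\Phi_2|_3\lesssim\epsilon^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\mu(k)=\sqrt{k^2-2E_*}$. Since $-2E_*=2\rho^2+O(\epsilon^2)$, we have $i\mu\in\Gamma$, $\mu\simeq\jk$ and $|\mu'|\le1$. The operators
\[
\cR_1U(x,k)=\int G_{|k|}(x,y)U(y,k)\,dy,\qquad\cR_2U(x,k)=\int G_{i\mu(k)}(x,y)U(y,k)\,dy
\]
are right inverses of $H-k^2$ and $H+k^2-2E_*$, respectively. We combine \eqref{green} with the bound $\int e^{-\mu|x-y|}\jy^{-5}dy\lesssim\mu^{-1}\jx^{-5}$ to get
\[
|\cR_1U|_{-2}+|\jk^2\cR_2U|_3\lesssim|U|_7 .
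\]
Also $|A\varphi|_7\lesssim\epsilon^2|\varphi|_{-2}$. Hence the system
\[
\varphi_1=\varphi_0+\cR_1A(2\varphi_1+\varphi_2),\qquad\varphi_2=\cR_2A(\varphi_1+2\varphi_2)
\]
is solved by a Neumann series in the norm $|\cdot|_{-2}$, and
\[
|\varphi_1-\varphi_0|_{-2}+|\jk^2\varphi_2|_3\lesssim\epsilon^2 .
\]
The functions $\Phi_j=|k|\jk^{-1}\varphi_j$ solve \eqref{Phi}, and $\Phi_2$ satisfies \eqref{Phibound}.

By the formula for $G_{|k|}$, every $\cR_1U$ with $|U|_7<\infty$ is radiating, so $\Phi_1-\K$ is radiating. Lemma \ref{lem:LS} then gives $\Phi_1=\K_a$, with
\[
a=\frac{V\varphi_1-A(2\varphi_1+\varphi_2)}{2i\jk}.
\]
Comparing with \eqref{a0} yields $[a-a_0]\lesssim\epsilon^2$.
\end{proof}

\subsection{The modified profile}
For $k\neq0$ define
\[
g(t,k)=e^{-itk^2}\big[(\Phi_1(\cdot,k),\eta(t))-(\Phi_2(\cdot,k),\eta^\dagger(t))\big].
\]

\begin{lem}\label{lem:g}
The modified profile satisfies
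\begin{equation}\label{geq}
i\partial_tg=\lambda\cT^a_t(|\eta|^2\eta)+e^{-itk^2}r,\qquad r(t,k):=(\Phi_1,L_1)+(\Phi_2,L_2).
\end{equation}
Moreover
\begin{equation}\label{gcomp}
\|g\|_\cH\simeq\|\eta\|_{X_t},\qquad\|g-\Lambda_t\eta\|_\infty+\|\tilde f-\Lambda_t\eta\|_\infty\lesssim t^{-1/4}\|\eta\|_{X_t}.
\end{equation}
\end{lem}

\begin{proof}
Pair the two equations \eqref{system} with $\Phi_1$ and $\Phi_2$, add them, and move $H$ onto $\Phi_j$. To justify this, insert a cutoff $\chi(x/R)$, integrate in time and let $R\to\infty$. The limit is harmless since $\Phi_j(\cdot,k)\in W^{2,\infty}$ and $\eta,L_1,L_2$ are continuous in time with values in $L^1$. By \eqref{Phi}, the terms containing $H$ or $A$ add up to
\begin{multline*}
\big(-H\Phi_1+A(2\Phi_1+\Phi_2),\eta\big)+\big(-(H-2E_*)\Phi_2+A(\Phi_1+2\Phi_2),\eta^\dagger\big)\\
=-k^2\big[(\Phi_1,\eta)-(\Phi_2,\eta^\dagger)\big].
\end{multline*}
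This cancels the derivative of $e^{-itk^2}$, and \eqref{geq} follows.

Next, $\tilde f=\cT^{a_0}_t\eta$ and $g=\cT^a_t\eta-e^{-itk^2}(\Phi_2,\eta^\dagger)$. By \eqref{Phibound} and \eqref{local},
\[
|(\Phi_2,\eta^\dagger)|+|\partial_k(\Phi_2,\eta^\dagger)|\lesssim\epsilon^2\jk^{-2}t^{-1}\|\eta\|_{X_t}.
\]
With \eqref{lin2}, this proves the second half of \eqref{gcomp}. Differentiating $e^{-itk^2}$ in $k$ costs $2t|k|$, so with \eqref{lin1} it also gives
\[
\|g-\tilde f\|_\cH\lesssim\epsilon^2\|\eta\|_{X_t},\qquad\|g\|_\cH\lesssim\|\eta\|_{X_t}.
\]
Conversely, $\|\phi\|_{X_t}\lesssim t$. By \eqref{lin3}, Lemma \ref{lem:mod} and \eqref{local},
\[
\|\eta\|_{X_t}\le\|P_c\eta\|_{X_t}+|(\phi,\eta)|\,\|\phi\|_{X_t}\lesssim\|\tilde f\|_\cH+\epsilon^2\|\eta\|_{X_t}\lesssim\|g\|_\cH+\epsilon^2\|\eta\|_{X_t}.
\]
The last term is finite and can be absorbed.
\end{proof}

\section{Weighted estimates}\label{sec:weight}

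\begin{prop}\label{prop:weight}
Under \eqref{boot}, $\|\eta(t)\|_{X_t}\lesssim\epsilon t^\alpha$ for $1\le t\le t_*$.
\end{prop}

\begin{proof}
By \eqref{gcomp} it suffices to bound $\|g(t)\|_\cH$, and $\|g(1)\|_\cH\lesssim\epsilon$ by \eqref{energy}. We integrate \eqref{geq} in time.

\smallskip
\emph{The cubic term.} By \eqref{lin1}, \eqref{cubic} and \eqref{boot},
\[
\int_1^t\|\cT^a_s(|\eta|^2\eta)\|_\cH\,ds\lesssim\epsilon_1^3\int_1^ts^{-1+\alpha}\,ds\lesssim\epsilon^2t^\alpha .
\]

\emph{The localized terms.} We have $\partial_k(e^{-isk^2}r)=e^{-isk^2}(\partial_kr-2iskr)$. The factor $k$ is absorbed by an integration by parts in the flat part of $\Phi_1$:
\[
k(\Phi_1,L_1)=-\frac i{\sqrt{2\pi}}\int e^{-ikx}\partial_xL_1\,dx+(kS_a,L_1).
\]
By \eqref{Sa} and \eqref{Phibound},
\[
|\Phi_1|+|\partial_k\Phi_1|+|kS_a|\lesssim\jx,\qquad|\Phi_2|+|\partial_k\Phi_2|+|k\Phi_2|\lesssim\jx^{-3}.
\]
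Therefore each of $r$, $\partial_kr$ and $skr$ is a finite sum of terms $\int b(x,k)\ell(s,x)\,dx$ with $|b|\lesssim\jx^{-1}$. Here $\ell$ is one of $\jx^2L_1$, $\jx^2\partial_xL_1$, $\jx^{-2}L_2$, possibly multiplied by $s$. Lemmas \ref{lem:time} and \ref{lem:L} give
\[
\Big\|\int_1^te^{-isk^2}r(s,k)\,ds\Big\|_\cH\lesssim\epsilon^2\|s^{-1+3\alpha}\|_{L^{4/3}(1,\infty)}\lesssim\epsilon^2,
\]
because $\alpha<\frac1{12}$.
\end{proof}

\section{Pointwise bound}\label{sec:point}

Define the real phase
\[
B(t,k)=\frac\lambda2\int_0^t|\tilde f(s,k)|^2\frac{ds}{1+s}.
\]

\begin{prop}\label{prop:point}
Under \eqref{boot}, $t^{1/2}\|\eta(t)\|_\infty+\|\tilde f(t)\|_\infty\lesssim\epsilon$ for $1\le t\le t_*$, and
\begin{equation}\label{cauchy}
\big\|(e^{iB}\tilde f)(t_2)-(e^{iB}\tilde f)(t_1)\big\|_\infty\lesssim\epsilon t_1^{-1/4+\alpha},\qquad1\le t_1\le t_2\le t_* .
\end{equation}
\end{prop}

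\begin{proof}
We have $\|\Lambda_t\eta\|_\infty=\sqrt{2t}\,\|\eta\|_\infty\lesssim\epsilon_1$. By \eqref{gcomp} and Proposition \ref{prop:weight},
\begin{equation}\label{close}
\|g-\Lambda_t\eta\|_\infty+\|\tilde f-\Lambda_t\eta\|_\infty\lesssim\epsilon t^{-1/4+\alpha}.
\end{equation}
Since $|\Phi_1|\lesssim1$ and $|\Phi_2|\lesssim\jx^{-3}$, Lemma \ref{lem:L} gives $|r|\lesssim\epsilon^2t^{-2+3\alpha}$. In \eqref{geq}, apply \eqref{lin2} and \eqref{cubic} to the cubic term, and use the identity
\[
\Lambda_t(|\eta|^2\eta)=\frac1{2t}|\Lambda_t\eta|^2\Lambda_t\eta .
\]
Together with \eqref{close}, this yields
\[
i\partial_tg=\frac\lambda{2t}|\Lambda_t\eta|^2\Lambda_t\eta+O(\epsilon^2t^{-5/4+\alpha})=\frac{\lambda|\tilde f|^2}{2(1+t)}\,g+O(\epsilon^2t^{-5/4+\alpha}).
\]
That is, $|\partial_t(e^{iB}g)|\lesssim\epsilon^2t^{-5/4+\alpha}$. Since $\|g(1)\|_\infty\lesssim\|g(1)\|_\cH\lesssim\epsilon$, we get $\|g(t)\|_\infty\lesssim\epsilon$, and \eqref{cauchy} holds with $g$ in place of $\tilde f$. All the claims now follow from \eqref{close}.
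\end{proof}

\subsection{Bootstrap argument and proof of Theorem \ref{thm:main}}

The decomposition \eqref{decomp} was obtained in Section \ref{sec:mod}. The left side of \eqref{boot} is continuous in $t$, and it is $O(\epsilon)$ at $t=1$ by \eqref{energy}. Propositions \ref{prop:weight} and \ref{prop:point} improve \eqref{boot} to $C\epsilon$, which is at most $\epsilon_1/2$ for small $\epsilon_0$. Hence \eqref{boot} holds for every $t_*>1$. So the two propositions, and the bound on $\tilde f-\Lambda_t\eta$ in \eqref{close}, hold for all $t\ge1$.

The function $\bar u(-t)$ also solves \eqref{NLS}. Its decomposition is given by $\bar z(-t)$ and $\bar\eta(-t)$, and $\|\bar h\|_{X_{-t}}=\|h\|_{X_t}$. Using \eqref{energy} for $|t|\le1$, we obtain
\begin{equation}\label{final}
\jt^{-\alpha}\|\eta(t)\|_{X_t}+\jt^{1/2}\|\eta(t)\|_\infty\lesssim\epsilon,\qquad t\in\R .
\end{equation}

\emph{Proof of (a).} By \eqref{lin1} and \eqref{final}, $\|\tilde f(t)\|_\cH\lesssim\epsilon\jt^\alpha$ for all $t$. Since $\tilde f$ is continuous at $k=0$, this bounds $\partial_k\tilde f$ in $L^2(\R)$. It also bounds $\|\tilde f\|_\infty$ for $|t|\le1$, and Proposition \ref{prop:point} does so for $t\ge1$. Finally, \eqref{scat} expresses $\overline{\K(\cdot,k)}$ as a combination of $\K(\cdot,\pm k)$ with coefficients of modulus at most $1$. Hence $\|\tilde{\bar h}\|_\infty\le2\|\tilde h\|_\infty$, and the case $t\le-1$ follows by time reversal.

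\smallskip
\emph{Proof of (b).} By \eqref{cauchy}, $e^{iB}\tilde f$ converges uniformly to a bounded function $W_{+\infty}$, at the stated rate.

\smallskip
\emph{Proof of (c).} The first formula is the bound on $\tilde f-\Lambda_t\eta$ in \eqref{close}, evaluated at $k=-x/2t$. By (a) and (b), $\big||\tilde f(s)|^2-|W_{+\infty}|^2\big|\lesssim\epsilon^2\langle s\rangle^{-1/4+\alpha}$ for $s\ge0$. Therefore
\[
\Psi=\frac\lambda2\int_0^\infty\big(|\tilde f(s)|^2-|W_{+\infty}|^2\big)\frac{ds}{1+s}
\]
is bounded, and $B=\frac\lambda2|W_{+\infty}|^2\log t+\Psi+O(\epsilon^2t^{-1/4+\alpha})$ for $t\ge1$. Inserting this and (b) into the first formula gives the second.

\smallskip
\emph{Proof of (d).} The bound on $z$ is in \eqref{energy}. Lemma \ref{lem:mod}, \eqref{local} and \eqref{final} give $|\dot\zeta|=|\md|\lesssim\epsilon^3\jt^{-2+2\alpha}$. So $\zeta(t)=e^{-i\theta(t)}z(t)$ has a limit $z(\infty)$ as $t\to\infty$, at the stated rate. The statements on the modulus and the argument follow. \qed

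\appendix

\section{Nonlinear bound states}

\begin{lem}\label{lem:Q}
For small $z\in\C$ there are $Q[z]\in Y$ and $E[z]\in\R$, smooth in $z$, which satisfy \eqref{bound} and $(\phi,Q[z])=z$. Moreover $Q[\bar z]=\overline{Q[z]}$, and
\[
\|Q[z]-z\phi\|_Y\lesssim|z|^3,\qquad\|\rD_jQ[z]-e_j\phi\|_Y+|E[z]+\rho^2|\lesssim|z|^2 .
\]
\end{lem}

\begin{proof}
We work with real-valued functions, and let $Y_0=\jx^{-6}L^2$. The operator $-\partial_{xx}+\rho^2:Y\to Y_0$ is inverted by convolution with $e^{-\rho|x|}/2\rho$, and $V:Y\to Y_0$ is compact. Thus $H+\rho^2:Y\to Y_0$ is Fredholm of index zero. The eigenfunction $\phi$ is a multiple of both $\psi_\pm(\cdot,i\rho)$, so it decays exponentially and lies in $Y$. Hence the kernel is $\R\phi$ and the range is $Y_0\cap\phi^\perp$.

Consider the equation
\[
(H-E)(\phi+\xi)=\lambda\nu(\phi+\xi)^3,\qquad\xi\in Y\cap\phi^\perp,\quad E,\nu\in\R,
\]
near its solution $(\xi,E,\nu)=(0,-\rho^2,0)$. The differential in $(\xi,E)$ is the isomorphism $(\xi,e)\mapsto(H+\rho^2)\xi-e\phi$ onto $Y_0$. The implicit function theorem gives smooth $\xi(\nu)$ and $E(\nu)$. Set $Q[z]=z\big(\phi+\xi(|z|^2)\big)$ and $E[z]=E(|z|^2)$.
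\end{proof}

\section{Wellposedness}\label{app:WP}

We use the following from Cazenave \cite[Chapters 3 and 6]{Ca}, valid for bounded real $V$. For $u_0\in H^1$, equation \eqref{NLS} has a unique global solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$. It conserves $\|u\|_2$ and the energy
\[
\int\Big(\frac12|u_x|^2+\frac12V|u|^2-\frac\lambda4|u|^4\Big)dx .
\]
If $xu_0\in L^2$, then $xu\in C(\R;L^2)$ and $\big|\frac d{dt}\|xu\|_2^2\big|\le4\|xu\|_2\|u_x\|_2$.

For small data, the conservation laws and the inequality $\|u\|_4^4\lesssim\|u\|_2^3\|u_x\|_2$ give $\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}$ for all $t$. Consequently $\|xu(t)\|_2\lesssim\epsilon$ for $|t|\le1$.

\end{document}
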